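# The dual distance of BiD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain and Natarajan found the minimum distance and the minimum-weight words of the dual of the second-order BiD code, using a computer search. We determine the dual distance of BiD(m,r,r) for every order r and every m. We classify and count the minimum-weight words for all but three small parameter pairs. For general BiD codes we prove an exact formula in a wide range, which includes codes of every constant rate. No computer search is used.

## 1. Introduction

A *word* is a function $f:\mathbb Z_3^m\to\mathbb F_2$. We identify it with its support and write $|f|$ for its weight. Let $\omega\in\mathbb F_4$ have order 3, and put $\hat f(\xi)=\sum_{x\in f}\omega^{\xi\cdot x}$.

The code $\mathrm{BiD}(m,a,b)$ of [2] consists of the words whose transform is supported on $a\le \mathrm{wt}(\xi)\le b$. Its dual is
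$$D(m,a,b)=\{f:\hat f(\xi)=0\text{ whenever }a\le \mathrm{wt}(\xi)\le b\}.$$
Let $d(m,a,b)$ be the minimum distance of the dual, taken to be $\infty$ for the zero code. When $a=b=r$ we write $D(m,r)$ and $d(m,r)$.

A *coordinate* always means one of the $m$ coordinates of $\mathbb Z_3^m$. The codes are invariant under *equivalence*, that is, under permuting coordinates and relabelling the three symbols in any coordinate [3].

### Previous results

The duals with $a=0$ or $b=m$ are the Berman and dual Berman codes. By work of Berman and of Blackmore and Norton (see [3]),
$$d(m,0,b)=2^{b+1}\quad(b<m),\qquad d(m,a,m)=3^{m-a+1}\quad(a>0).\tag{1}$$
The minimum-weight words of $D(m,a,m)$ are the axis-parallel flats of dimension $m-a+1$ [4, Lemma 4].

The best results I know for the other parameters are those of Jain and Natarajan [1].

* Their main theorem states that, for $m\ge4$, $d(m,2)=6$ and there are $m2^{m-2}3^{m-1}$ words of weight 6.
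* They prove $d(m,1)=3$ and $d(3,2)=5$.
* In general they give the upper bound $\min\{2^{b+1},3^{m-a+1}\}$, and numerical bounds from a recursion of [2].

Dash et al. [2] observed that the abelian codes with only odd, or only even, frequency weights have small distance. One of these two codes lies in $D(m,r)$, and I claim no novelty for the existence of the stars below. The subsequent paper [5] studies automorphism groups.

### New results

Call a word *standard* for $(m,r)$ if it is equivalent to one of the following. The counts are for $m\ge2$, where the three families are disjoint.

| Family | Word | Weight | Number |
|---|---|---|---|
| prism | $\{1,2\}^{r-1}\times\{(c,\dots,c):c\in\mathbb Z_3\}$ | $3\cdot2^{r-1}$ | $\binom m{r-1}3^{r-1}6^{m-r}$ |
| star | $\{\pm e_1,\dots,\pm e_m\}$, together with $0$ if $r$ is odd | $2m+(r\bmod2)$ | $3^m$ |
| flat | $\{0\}^{r-1}\times\mathbb Z_3^{m-r+1}$ | $3^{m-r+1}$ | $\binom m{r-1}3^{r-1}$ |

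**Theorem 1.** For all $1\le r\le m$,
$$d(m,r)=\min\{3\cdot2^{r-1},\ 2m+(r\bmod 2),\ 3^{m-r+1}\},$$
except that $d(3,2)=5$ and $d(4,3)=8$. If $(m,r)\notin\mathcal E=\{(3,2),(4,3),(5,3)\}$, the minimum-weight words are exactly the standard words of that weight.

The main theorem of [1] is the case $r=2$. Theorem 1 also settles every single-order entry left open in the tables of [1]:

| $(m,r)$ | (4,3) | (5,3) | (5,4) | (6,3) | (6,4) | (6,5) |
|---|---|---|---|---|---|---|
| Bounds in [1] | 6–9 | 7–12 | 7–9 | 7–12 | 8–24 | 8–9 |
| Exact value | 8 | 11 | 9 | 12 | 12 | 9 |

For general parameters put $t=b-a+1$ and
$$P=2^{b+1},\qquad Q=3^{m-a+1},\qquad B=\sum_{k=0}^{t}\left(\binom{b-k}{t-k}\bmod2\right)2^k\binom mk,$$
$$X=2^{m-b+2}\,3^{t-2},\qquad Y=2^t(6/5)^a.$$

**Theorem 2.** Let $1\le a<b\le m-1$ and $G=\min\{P,Q,B\}$. Then
$$G^{\log_32}\le\min\{G,\max(X,Y)\}\le d(m,a,b)\le G.$$
In particular, $d(m,a,b)=G$ in each of these cases:

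1. $2^{2b-m-1}\le3^{t-2}$, which holds whenever $a+b\le m$;
2. $m\ge36t$.

In either case, if $B<\min\{P,Q\}$, there are exactly $3^m$ minimum-weight words, and they are translates of one another.

**Corollary 3.** Fix $R\in(0,1)$. Take $a,b=2m/3\mp c\sqrt m+O(1)$, with $c$ chosen so that the rate of $\mathrm{BiD}(m,a,b)$ tends to $R$. For large $m$ the dual distance is exactly $B=\exp(\Theta(\sqrt m\log m))$.

With $N=3^m$, these codes have distance at least $N^{0.543}$ for large $N$ [2]. Their dual distance is only $N^{o(1)}$, whereas the closed-form upper bound of [1] is $N^{1/3+o(1)}$.

I do not determine $d(m,a,b)$ when $a<b$ and $G>\max(X,Y)$.

## 2. Preliminaries

### Contractions

The following operation extends the projections of [1] and the three-block recursion of [2]. Let
$$v_c(x)=[x\ne c]=\omega^{x-c}+\omega^{c-x}.$$
A function $\varphi$ of $j+l$ chosen coordinates has *type* $(j,l)$ if it is a sum of products of $j$ factors $v_c(x_i)$ in distinct coordinates. The *contraction* of $f$ by $\varphi$ is the word $z\mapsto\sum_x\varphi(x)f(x,z)$ on the remaining coordinates. Its weight is at most the number of points of $f$ at which $\varphi=1$.

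Since $\varphi$ is a combination of characters of weight exactly $j$,
$$\text{a contraction of type }(j,l)\text{ maps }D(m,a,b)\text{ into }D(m-j-l,\,a-j,\,b-j).\tag{2}$$

Fixing one coordinate gives three *slices* $f_0,f_1,f_2$. The coordinate is *constant* if only one slice is nonzero. We use three simple facts.

* **(F1)** The three sums $f_c+f_{c'}$ with $c\neq c'$ have type $(1,0)$ and total weight at most $2|f|$. In particular, if one slice is zero, the other two are contractions of type $(1,0)$.
* **(F2)** The sum $f_0+f_1+f_2$ has type $(0,1)$. With (F1), this shows that slices of words in $D(m,a,b)$ lie in $D(m-1,a,b-1)$.
* **(F3)** If a coordinate $x$ is constant, the slices in any other coordinate $y$, with $x$ deleted, are contractions of type $(1,1)$. Indeed, if $x=0$ on $f$, then $[y=c]=v_1(x)+v_c(y)$ on $f$.

A single point has no vanishing Fourier coefficient, so nonzero codewords have weight at least 2.

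### Radial words

Put $S(m,k)=2^k\binom mk$ and $V(m,t)=\sum_{k\le t}S(m,k)$. Then
$$S(m,k+1)\ge2S(m,k)\quad(k<m/2),\qquad S(m,k)\ge2^m\quad(m/2\le k\le m).\tag{3}$$
The second inequality follows from $\binom mi\ge2^i$ for $i\le m/2$.

For $I\subseteq\{1,\dots,m\}$, the *block* $\{x:\operatorname{supp}x=I\}$ has weight $2^{|I|}$ and transform $[I\subseteq\operatorname{supp}\xi]$. If two slices coincide in every coordinate, then after relabelling the word is a union of blocks.

A word is *radial* if it is a union of Hamming spheres with a common centre. Its *radius* is the largest radius used.

**Lemma 4.** Let $1\le a\le b\le m$.

1. Every nonzero radial word of $D(m,a,b)$ has radius at least $t$. For each centre exactly one has radius $t$. Its weight is $B$, and $S(m,t)\le B\le V(m,t)$.
2. A nonzero radial codeword of weight less than $2^m$ has radius less than $m/2$ and weight at least $S(m,t)$. If its weight is also at most $V(m,t)$, its radius is $t$.

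*Proof.* Take the centre to be 0. The sphere of radius $k$ has transform $\binom uk\bmod2$, where $u=\mathrm{wt}(\xi)$. So the transform of a word of radius $\rho$ is a function of $u$ whose $\rho$-th finite difference is 1. It cannot vanish at $\rho+1$ consecutive integers, and hence $\rho\ge t$.

Two codewords of radius $t$ coincide, since otherwise their sum would have smaller radius. One exists because
$$\binom{u-a}{t}=\sum_k\binom{-a}{t-k}\binom uk\equiv\sum_{k=0}^t\binom{b-k}{t-k}\binom uk\pmod 2$$
vanishes for $a\le u\le b$. Part 2 follows from (3). ∎

For $t<m$, different centres give different words of radius $t$. Indeed, a sphere of radius $t$ contains a point at distance more than $t$ from any other given centre.

### Upper bounds

By (1) and Lemma 4, $d(m,a,b)\le\min\{P,Q,B\}$ for $1\le a\le b\le m-1$. Flats and stars lie in $D(m,r)$.

The transform of the displayed prism is nonzero only if $\xi_1,\dots,\xi_{r-1}\ne0$ and $\xi_r+\dots+\xi_m=0$. This excludes $\mathrm{wt}(\xi)=r$, so prisms also lie in $D(m,r)$.

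The word $\{000,111,122,212,221\}$ lies in $D(3,2)$ by [1].

For $D(4,3)$, let $A=\{11,22\}$ and $A'=\{12,21\}$, and take the weight-8 word
$$(A\times\{00\})\cup(\{00\}\times A)\cup(A'\times A').$$
Its transform at $(\xi,\eta)$ is $\hat A(\xi)+\hat A(\eta)+\hat A'(\xi)\hat A'(\eta)$. If $\xi$ has weight 1, then $\hat A(\xi)=\hat A'(\xi)=1$. If $\eta$ has weight 2, then $\hat A(\eta)+\hat A'(\eta)=1$. By symmetry in $\xi$ and $\eta$, the transform vanishes at every frequency of weight 3.

This proves all the upper bounds in Theorems 1 and 2.

## 3. Two structure lemmas

Both lemmas apply to arbitrary words. They say that a word with no light nonzero contraction has a large symmetry group. A word is *symmetric* if it is invariant under all permutations of the coordinates.

**Lemma 5.** Let $m\ge2$ and $w=|f|\ge2$. Suppose that every nonzero contraction of type $(1,1)$ has weight at least $w/2$, and that every nonzero contraction of type $(2,0)$ has weight at least $w/4$. Then one of the following holds:

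* some coordinate has exactly two nonzero slices;
* all slices are nonzero, and $f$ is symmetric after relabelling.

*Proof.* Assume that no coordinate has exactly two nonzero slices. Since $w\ge2$, some coordinate has three. If another coordinate were constant, (F3) would give $w\ge3w/2$. So all slices are nonzero.

Fix two coordinates $x,y$. Each value of the remaining coordinates gives a binary $3\times3$ matrix, with rows indexed by $x$. Call the nonzero matrices *fibres*, and let $n$ be their number, counted with multiplicity. Their weights sum to $w$.

It suffices to show that some relabelling of $y$ makes all fibres symmetric matrices. Applying this to the coordinate pairs $(1,2),\dots,(1,m)$ then proves the lemma.

Let $R_i$ and $C_k$ be the row and column parities of a fibre. The function $v_i(x)+v_k(y)$ is the indicator of four cells, which we call the *cross* $(i,k)$. Its contraction takes the value $R_i+C_k$ on each fibre. We say that the cross *vanishes* if this contraction is zero.

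**Step 1: at least two crosses vanish.** Each cell lies in four of the nine crosses, so the nine contractions have total weight at most $4w$. Hence some cross vanishes, say $(0,0)$.

Suppose it is the only one. Then equality holds throughout: this cross contains no point of $f$, and each other cross contains exactly $w/2$ points. Thus $x=0\iff y=0$ on $f$. The crosses $(0,1)$ and $(0,2)$ therefore contain the points with $y\in\{0,1\}$ and $y\in\{0,2\}$, respectively. Adding the two counts shows that the slice $y=0$ is zero, a contradiction.

**Step 2: two vanishing crosses differ in both indices.** Suppose not. After transposing and relabelling, $(1,0)$ and $(2,0)$ vanish, while $(1,1)$ and $(1,2)$ do not. Then $R_1=R_2=C_0$ on every fibre, and the contractions $C_0+C_1$ and $C_0+C_2$ have total weight at least $w$.

A fibre of weight 1 must be the cell $(0,1)$ or $(0,2)$, and it contributes 1 to this total. Any other fibre contributes at most 2. So every other fibre has weight 2 and satisfies $C_1=C_2\ne C_0$. Its two cells then lie in columns 1 and 2. Again the slice $y=0$ is zero, a contradiction.

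Relabel so that $(0,0)$ and $(1,1)$ vanish. Since $\sum R_i=\sum C_i$, every fibre now satisfies $R_i=C_i$ for all $i$.

**Step 3: the case that all crosses vanish.** Let $\mathcal U$ be the space of matrices with even rows and columns. This is the space of functions of type $(2,0)$, and the dot product is nondegenerate on it. Its nonzero elements are the nine $2\times2$ rectangles and the six complements of permutation matrices.

Every fibre is $U$ or $U+J$, where $U\in\mathcal U$ and $J$ is the all-one matrix. So every fibre has weight at least 3, and $n\le w/3$.

If these matrices $U$ spanned a space of dimension at least 2, there would be three nonzero contractions of type $(2,0)$ with sum zero. Their total weight would be at most $2n\le2w/3<3w/4$, which is impossible. Hence all fibres lie in the span of $J$ and a single $U$. Every $U\in\mathcal U$ becomes symmetric after a column permutation, so this case is finished.

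**Step 4: the case that some cross does not vanish.** Now $n\ge w/2$. The equations $R_i=C_i$ give, for each fibre $M$,
$$M_{01}+M_{10}=M_{02}+M_{20}=M_{12}+M_{21}=:\kappa(M).$$
Here $\kappa$ is the contraction by $[x\ne y]$, which has type $(2,0)$. If $\kappa$ is identically zero, all fibres are symmetric and we are done.

Otherwise $n_\kappa\ge w/4$ fibres have $\kappa=1$, and each of them has weight at least 3. Thus $w\ge n+2n_\kappa\ge w$. It follows that $n=w/2$, that exactly $w/4$ fibres are adjacency matrices of tournaments, and that the other $w/4$ fibres are single diagonal cells.

Since $n=w/2$, every contraction of type $(1,1)$ takes the same value on all fibres. Relabel $x$ and $y$ together so that $(0,0)$ is a fibre. Then all fibres satisfy $R_0\ne R_1=R_2$. The only possible fibres are therefore
$$\{(0,0)\},\qquad T=\{(1,0),(0,2),(1,2)\},\qquad T^{\mathsf T}.$$
Both $T$ and $T^{\mathsf T}$ occur, since no slice is zero. The rectangle $\{0,1\}\times\{1,2\}$ has odd intersection only with $T^{\mathsf T}$. Its contraction is thus nonzero and has weight less than $w/4$, a contradiction. ∎

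**Lemma 6.** Let $f\neq0$ be a word of weight $w$ that is not radial. Then $f$ has a nonzero contraction of type $(1,0)$ and weight at most $5w/6$, or one of type $(0,1)$ or $(1,1)$ and weight at most $w/3$.

*Proof.* If some coordinate has three distinct slices, use (F1). Otherwise we may assume that $f$ is a union of blocks. Since $f$ is not radial, it is changed by swapping some two coordinates $x,y$.

Let $F_{ik}$ be the restriction of $f$ to $(x,y)=(i,k)$. Then $F_{10}\ne F_{01}$, and the contraction by $v_1(x)+v_1(y)$ is $F_{10}+F_{01}$. If its weight is at most $w/3$, we are done.

Otherwise, say, $|F_{10}|>w/6$. The slices in $x$ are then $(h,g,g)$ with $|g|>w/6$. If $h\ne g$, then $h+g$ is nonzero and has weight at most $w-|g|<5w/6$. If $h=g$, the contraction of type $(0,1)$ has weight $w/3$. ∎

## 4. Proof of Theorem 1

We use induction on $m$. The case $r=m$ is (1) together with [4, Lemma 4].

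For $r=1$, a word is a codeword exactly when its three slice weights have equal parity in each coordinate. This excludes weights 1 and 2, and it forces a word of weight 3 to be a prism.

Now let $2\le r\le m-1$. Let $f\in D(m,r)$ be nonzero, with weight $w$ at most the claimed distance, and strictly smaller if $(m,r)\in\mathcal E$. It suffices to prove that $f$ is standard. For $(m,r)\in\mathcal E$ this conclusion is a contradiction, which gives the lower bound. We have
$$w\le\min\{3\cdot2^{r-1},\,2m+1,\,3^{m-r+1}\},$$
and $w\le4,7,10$ for $(m,r)=(3,2),(4,3),(5,3)$, respectively.

### Case I: $m<2r$ and $(m,r)\ne(5,3)$

We first check that
$$d(m-1,r-1)>2w/3.\tag{4}$$
For $(3,2)$ and $(4,3)$ the left side is 3 and 5, which suffices. Otherwise $r\ge4$ and $m\ge5$. Then $3\cdot2^{r-2}\ge4r-4\ge2m-2$, so the left side is at least $\min\{2m-2,3^{m-r+1}\}>2w/3$.

By (4) and (F1), two slices coincide in every coordinate. So we may assume that $f$ is the union of the blocks indexed by a family $\mathcal F$ of sets.

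**Suppose some coordinate is constant.** Take a nonconstant coordinate. Its slices are $(h,g,g)$ with $g\ne0$. Also $h\ne0$, since otherwise $g$ would be a contraction of type $(1,0)$ and weight $w/2$, contrary to (4).

By (F3), $g$ and $h$ lie in $D(m-2,r-1)$. Hence $w\ge3\beta$, where $\beta=d(m-2,r-1)\ge3$. This forces $m\ge5$, and then
$$\beta\le2^{r-1},\qquad\beta\le(2m+1)/3<2m-5.$$
So $(m-2,r-1)\notin\mathcal E$, and the minimum-weight words for this pair are neither prisms nor stars. Thus $\beta=3^{m-r}$.

Since $w\le3\beta$, both $g$ and $h$ are flats of weight $w/3$. By (4), $g+h=0$. Hence $f$ is a flat.

**Suppose no coordinate is constant.** Then $\mathcal F$ covers all $m$ coordinates. For nonempty $I$, the number $2^{|I|}-2|I|$ is even and nonnegative, and it is zero only when $|I|\le2$. Since $w\le2m+1$, the nonempty members of $\mathcal F$ partition the coordinates into singletons and pairs.

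In particular $w\ge2m$. This excludes $r=m-1$, where $w\le4,7,9$ for $m=3$, $m=4$ and $m\ge5$, respectively.

Suppose that $\{i,k\}\in\mathcal F$, and choose $l\notin\{i,k\}$. Since $1\le r-1\le m-3$, there is an $(r-1)$-set $T$ that avoids $i,k,l$ and contains the partner of $l$, if $l$ has one. Then $T\cup\{l\}$ contains exactly one more member of $\mathcal F$ than $T\cup\{i\}$ does. But $f\in D(m,r)$ means that every $r$-set contains an even number of members. So there are no pairs, and $f$ is a star.

### Case II: $m\ge2r$ or $(m,r)=(5,3)$

We have $d(m-2,r-1)\ge w/2$ and $d(m-2,r-2)\ge w/4$. Indeed:

* for $r=2$ these distances are 3 and 2;
* for $(m,r)=(5,3)$ they are 5 and 3;
* otherwise $m\ge6$, and they are at least $\min\{3\cdot2^{r-2},2m-4\}$ and $\min\{3\cdot2^{r-3},2m-4\}$.

So Lemma 5 applies.

**Suppose some coordinate has exactly two nonzero slices $g,h$.** They lie in $D(m-1,r-1)$, and $(m-1,r-1)\notin\mathcal E$. The lighter one has weight at most $w/2$, which is less than the weight of a star or a flat for this pair. Hence $d(m-1,r-1)=3\cdot2^{r-2}$. Both slices therefore have this weight and are prisms.

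By (F2), $g+h\in D(m-1,r)$, so $\hat g=\hat h$ at frequencies of weight $r$. We show that these values determine the prism. Write
$$g=\prod_{i\in I}\{x_i\ne c_i\}\times(u+\mathbb Z_3s),$$
where $|I|=r-2$ and $s\in\{\pm1\}^J$ for the complementary set $J$. Note that $|J|=m-r+1\ge3$.

For $\xi$ of weight $r$, we have $\hat g(\xi)\ne0$ exactly when $I\subseteq\operatorname{supp}\xi$ and $\xi_J\cdot s=0$. The value is then $\omega^{\xi_I\cdot c+\xi_J\cdot u}$. These frequencies determine $I$, as the intersection of their supports, and they determine $\pm s$. Changing the sign of one $\xi_i$ with $i\in I$ determines $c_i$. The values then determine $u$ modulo $s$.

So $g=h$, and $f$ is a prism.

**Suppose $f$ is symmetric and has no zero slice.** Under coordinate permutations, each constant point $c\mathbf 1$ is an orbit of size 1. The sets
$$O(c,\varepsilon)=\{c\mathbf 1+\varepsilon e_i:1\le i\le m\},\qquad\varepsilon=\pm1,$$
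are orbits of size $m$. Every other orbit has size at least $\binom m2$, with equality only if it uses just two symbols.

In the present case $w\le\binom m2$. So $f$ consists of constant points and $k\le2$ orbits $O(c,\varepsilon)$.

For $0\le n\le r$, take a frequency with $r-n$ entries 1 and $n$ entries 2. At this frequency, the transforms of $c\mathbf 1$ and $O(c,\varepsilon)$ are
$$\omega^{c(r+n)}\qquad\text{and}\qquad\omega^{c(r+n)}(m-r+r\omega^\varepsilon+n).$$
Summing gives a sequence
$$u_n=\sum_{c\in\mathbb Z_3}\omega^{cn}(\alpha_c+\beta_cn),\qquad u_0=\dots=u_r=0,$$
where $\beta_c\neq0$ exactly when $f$ contains just one of the two orbits $O(c,\pm1)$.

Let $\ell_c=2$ if $\beta_c\ne0$, let $\ell_c=1$ if $\beta_c=0\ne\alpha_c$, and let $\ell_c=0$ otherwise. The sequence satisfies the recurrence with characteristic polynomial $\prod_c(z-\omega^c)^{\ell_c}$, of order $L=\sum\ell_c$.

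If $L\le r+1$, the sequence vanishes identically. Taking $u_{n+3}-u_n$ shows that all $\beta_c=0$, and then all $\alpha_c=0$. So for each $c$, either $f$ contains both orbits $O(c,\pm1)$, or it contains neither of them and does not contain $c\mathbf 1$. Hence $f$ is radial of radius 1, that is, a star.

It remains to check that $L\le r+1$.

* If $k=0$, then $L\le3$.
* If $k=2$, then $w\ge2m\ge8$, so $r\ge3$. Also $L\le4+(w-2m)\le5$. When $r=3$ we have $w\le2m$, so $L\le4$.
* If $k=1$, then $L\le4$, so only $r=2$, $L=4$ must be excluded. In that case $m+2\le w\le6$, so $m=4$. After translation, $f=O(0,\varepsilon)\cup\{1111,2222\}$. But then $u_0=\omega^2+\omega^4\ne0$.

This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $t\ge2$. Write $V=V(m,t)$ and $H=\min\{P,X\}$. Note that $X\le Q$ and $Y\le P$.

**Lemma 7.** Let $1\le a<b\le m-1$.

1. If $m\le5t-2$, then $H\le3S(m-1,t-1)$ and $H\le2S(m-1,t)$.
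2. If $m\ge5t-1$, then $H\le2^{m-3}$, $\;V<2S(m-2,t)$, and $\min\{H,V\}<8S(m-6,t)$.

*Proof.* We have $H\le2^m$ and $H\le\sqrt{PX}=2^{(m+3)/2}3^{(t-2)/2}$.

*Part 1.* Put $n=m-1$ and $k=t-1$, so that $k<n\le5k+2$. For the first inequality there are three cases.

* If $n\le2k$, use (3).
* If $k=1$, then $H$ is a power of 2 not exceeding $2^{n/2+2}$. This gives $H\le6n$ for $2\le n\le7$.
* If $k\ge2$ and $n\ge2k$, it suffices to show $\binom nk\ge2^{n/2}$, because $3\cdot2^k\ge4\cdot3^{(k-1)/2}$. Since $\log\binom nk$ is concave in $n$, we need only check $n=2k$ and $n=5k+2$. The first is clear. The second follows by induction from $\binom{12}2\ge2^6$ and $\binom{n+5}{k+1}\ge5\binom nk+\binom n{k+1}\ge6\binom nk$.

For the second inequality, (3) gives either $S(m-1,t)\ge2^{m-1}$ or $S(m-1,t)\ge2S(m-1,t-1)$.

*Part 2.* The bound on $H$ follows from $3^{t-2}\le2^{m-9}$. For $k\le t$ we have $S(m,k-1)/S(m,k)\le1/8$, so $V\le\frac87S(m,t)$.

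For $s\le6$, the ratio
$$\frac{S(m,t)}{S(m-s,t)}=\prod_{i=0}^{s-1}\frac{m-i}{m-i-t}$$
decreases in $m$, and at $m=5t-1$ it decreases in $t$. For $s=2$ it is at most $12/7$, and $\frac87\cdot\frac{12}7<2$. For $s=6$ it is at most $13/2$ if $t\ge3$, and at most $11/2$ if $t=2$ and $m\ge11$. Both bounds are less than 7.

Finally, for $t=2$ and $m=9,10$, the number $8S(m-6,2)$ is 96 and 192, which exceeds $2^{m-3}$. ∎

**Proposition 8.** Let $0\le a<b\le m$, and let $f\in D(m,a,b)$ be nonzero of weight $w\le V$. Then $f$ is radial under either of these assumptions:

* **(A)** $w<\min\{P,X\}$;
* **(B)** $w<\min\{Q,Y\}$.

*Proof.* By (1), no such word exists if $a=0$ or $b=m$. So assume $1\le a<b\le m-1$. Then $w<P\le2^m$. By Lemma 4, the proposition for a given $m$ implies, for all $0\le a<b\le m$,
$$d(m,a,b)\ge\min\{P,X,S(m,t)\},\qquad d(m,a,b)\ge\min\{Q,Y,S(m,t)\}.\tag{5}$$
We use induction on $m$, so (5) is available for fewer coordinates.

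**Proof under (A).**

*Step 1: $f$ is symmetric after relabelling.* No coordinate has exactly two nonzero slices. Otherwise (F1) and (5) would give $w\ge\min\{P,2X,2S(m-1,t)\}$, and this exceeds $w$ by Lemma 7.

So some coordinate has three nonzero slices. They lie in $D(m-1,a,b-1)$, and hence
$$w\ge\min\{P,X,3S(m-1,t-1)\}.$$
For $t\ge3$ this follows from (5), and for $t=2$ from Theorem 1. The exception $d(3,2)=5$ is harmless, because there $X=8<15$.

Therefore $3S(m-1,t-1)\le w<H$, and Lemma 7 gives $m\ge5t-1\ge9$. It follows that $S(m-1,t-1)\ge10^{t-1}$. So both $P=2^{a+t}$ and $X$ exceed $30\cdot3^{t-2}$, which forces $a\ge3$ and $m-b\ge3$.

For $j,l\le3$, not both zero, (2) and (5) now show that every nonzero contraction of type $(j,l)$ has weight at least
$$\min\{P/2^j,\ X/2^l,\ S(m-j-l,t)\}.$$
By Lemma 7, this exceeds $w/2$, $w/4$ and $w/8$ for the types $(1,1)$, $(2,0)$ and $(3,3)$, respectively. By Lemma 5 we may assume that $f$ is symmetric. We also have $w<2^{m-3}$.

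*Step 2: a cubic contraction vanishes.* On symmetric words, let $Z_c$ be the operation of taking the slice $c$. These operations commute. Contraction by 1 is $\sigma=Z_0+Z_1+Z_2$, and contraction by $v_c$ is $\Delta_c=\sigma+Z_c$. Put $K=\Delta_0\Delta_1\Delta_2$.

Write $[\lambda]$ for the sum of the distinct monomials in $Z_0,Z_1,Z_2$ with exponent pattern $\lambda$. Over $\mathbb F_2$,
$$K=[2,1],\qquad\sigma K=[3,1],\qquad\sigma^2K=[4,1]+[3,2],\qquad\sigma^3K=[5,1]+[3,2,1].$$
By symmetry, the weight of $Z_0^{n_0}Z_1^{n_1}Z_2^{n_2}f$ is the number of points of $f$ whose first $n_0+n_1+n_2$ symbols have composition $(n_0,n_1,n_2)$, divided by the corresponding multinomial coefficient. For the six patterns displayed, these coefficients are $3,4,5,10,6,60$. Hence
$$|\sigma^lKf|\le\frac w{3+l}\quad(l=0,1,2),\qquad|\sigma^3Kf|\le\Big(\frac\theta6+\frac{1-\theta}{60}\Big)w,\tag{6}$$
where $\theta$ is the fraction of points of $f$ whose first six symbols have pattern $(5,1)$.

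Since $f$ is symmetric and $m\ge9$, we can compute $\theta$ by choosing six of the first nine positions at random. Suppose the most frequent of these nine symbols occurs $n$ times. The probability of pattern $(5,1)$ is then $\binom n5(9-n)/84\le2/3$.

So $\theta\le2/3$, and $|\sigma^3Kf|\le7w/60<w/8$. This contraction has type $(3,3)$, so it is zero.

Suppose $Kf\ne0$. Take the largest $l\le2$ with $g=\sigma^lKf\ne0$, and put $n=m-3-l$. Since $g$ is symmetric and $\sigma g=0$, its transform vanishes at every frequency with a zero entry. Thus $g\in D(n,0,n-1)$, and $|g|\ge2^n$ by (1). But (6) gives $|g|\le w/2^l<2^n$. Therefore $Kf=0$.

*Step 3: $f$ is radial.* A symmetric word killed by $\Delta_c$ is radial about $c\mathbf 1$. So we are done unless all three words $\Delta_cf$ are nonzero. Assume that they are. There are two possibilities.

* Both $\Delta_0\Delta_1f$ and $\Delta_0\Delta_2f$ are nonzero. As $Kf=0$, they are radial about $2\cdot\mathbf 1$ and $\mathbf 1$, respectively.
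* $\Delta_0\Delta_cf=0$ for some $c\in\{1,2\}$. Then $\Delta_0f$ and $\Delta_cf$ are radial about $c\mathbf 1$ and $0$, respectively.

In either case we obtain two nonzero radial contractions $g,g'$ of the same type, on $n\ge m-2$ coordinates, whose centres are at distance $n$. Their weights are less than $2^n$. By Lemma 4, each has radius less than $n/2$ and weight at least $S(n,t)$. In particular they are disjoint.

Since $g+g'$ is also a contraction of $f$,
$$w\ge|g+g'|\ge2S(m-2,t)>V,$$
a contradiction.

**Proof under (B).** Suppose that $f$ is not radial. Let $g$ be the contraction supplied by Lemma 6, on $n\in\{m-1,m-2\}$ coordinates.

For the types $(1,0)$, $(0,1)$ and $(1,1)$, the parameters $(Q',Y')$ of the target code in (2) are $(Q,5Y/6)$, $(Q/3,Y)$ and $(Q/3,5Y/6)$. In each case $|g|<\min\{Q',Y'\}$. The target code is nonzero, so $n\ge t$, and (5) gives $|g|\ge S(n,t)$. Thus
$$w\ge\tfrac65S(m-1,t)\quad\text{if }n=m-1,\qquad w\ge3S(m-2,t)\quad\text{if }n=m-2.\tag{7}$$

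Suppose first that $m\le10t$. By convexity, $x\ge(6/5)^{x-1}$ on $[1,10]$. Hence $S(n,t)\ge2^t(n/t)^t\ge2^t(6/5)^{n-t}$. Since $a\le m-t$, (7) gives $w\ge2^t(6/5)^{m-t}\ge Y$, a contradiction.

Now suppose that $m>10t$. Then $V<2S(m-2,t)$ by Lemma 7. Estimating the same ratios as in that lemma also gives
$$V\le\tfrac{18}{17}S(m,t)\le\tfrac{18}{17}\cdot\tfrac{10}9\,S(m-1,t)<\tfrac65S(m-1,t).$$
So (7) contradicts $w\le V$. ∎

**Proof of Theorem 2.** By Proposition 8 and Lemma 4, a nonzero word of weight at most $V$ that satisfies (A) or (B) is radial of radius $t$ and has weight $B$. Hence
$$d(m,a,b)\ge\min\{G,\max(X,Y)\}.$$
Also $X\ge2^{m-a+1}=Q^{\log_32}\ge G^{\log_32}$. This proves the displayed bounds.

Condition 1 says exactly that $P\le X$, so it gives $d(m,a,b)=G$. If $a+b\le m$, then $2b-m-1\le t-2$, so condition 1 holds.

For condition 2, note that $(m-b)+a=m-t+1$. So either $m-b\ge(m-t)/5$ or $a\ge4(m-t)/5$. Since $(6/5)^4>2$,
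$$\max(X,Y)\ge2^t\,2^{(m-t)/5}.$$
Put $x=m/t\ge36$. Then $\mathrm e x<2^{(x-1)/5}$, and so
$$B\le V\le2^t(\mathrm e x)^t<\max(X,Y).$$
Again $d(m,a,b)=G$.

In either case, if $B<\min\{P,Q\}$, every word of weight $B$ satisfies (A) or (B). It is therefore one of the $3^m$ radial codewords of radius $t$. ∎

**Proof of Corollary 3.** The rate is $\Pr[a\le\mathrm{Bin}(m,2/3)\le b]$, so a suitable $c>0$ exists by the central limit theorem. Then $t=\Theta(\sqrt m)$, and condition 2 holds for large $m$. We have $(2m/t)^t\le B\le(2\mathrm em/t)^t$, while $P$ and $Q$ are exponential in $m$. Hence $d(m,a,b)=B=\exp(\Theta(\sqrt m\log m))$. ∎
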